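\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Dfn}[1]{{\sf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\def\op{\operatorname{op}}
\def\cl{\operatorname{cl}}
\def\cro{\operatorname{cr}}
\def\nes{\operatorname{ne}}
\def\mcr{\operatorname{mcr}}
\def\mne{\operatorname{mne}}
\def\B{\mathcal{B}}
\def\lw{\underline{w}}
\def\uw{\overline{w}}

\begin{document}
\title{Crossings and nestings in set partitions of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define crossings and nestings for all set partitions of type $D$, the
classical type left open by Rubey and Stump. We construct two bijections that
preserve openers and closers. The first sends the number of nestings to the
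number of crossings. The second sends the cardinality of a maximal nesting to
that of a maximal crossing. We show that neither pair of statistics can be
interchanged. The second result extends to centrally symmetric multigraphs
with prescribed degrees on a polygon together with its centre. This yields a
generalization of the theorem conjectured by Soll and Welker on symmetric
$k$-triangulations, and a product formula.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Crossings and nestings of set partitions are symmetric in two ways. Anisse
Kasraoui and Jiang Zeng~\cite{KZ} found an involution that exchanges their
numbers. William Chen, Eva Deng, Rosena Du, Richard Stanley and Catherine
Yan~\cite{CDDSY} found one that exchanges the cardinalities of a maximal
crossing and a maximal nesting. Both keep openers and closers fixed. Related
results for graphs and fillings of shapes are due to Jakob Jonsson~\cite{Jo},
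Christian Krattenthaler~\cite{Kr} and Anna de Mier~\cite{dM}.

Martin Rubey and Christian Stump~\cite{RS} carried both equidistribution
results over to types $B$ and $C$. They also proved a conjecture of Daniel
Soll and Volkmar Welker~\cite{SW} on centrally symmetric $k$-triangulations.
For type $D$ they found no suitable statistics, and treated only the
non-crossing partitions of Christos Athanasiadis and Vic Reiner~\cite{AR} and
the non-nesting partitions of~\cite{At}. Other bijections between these two
families were given by Alex Fink and Benjamin Iriarte Giraldo~\cite{FG},
Alessandro Conflitti and Ricardo Mamede~\cite{CM}, Jang Soo Kim~\cite{Ki}, and
Drew Armstrong, Christian Stump and Hugh Thomas~\cite{AST}. We know of no
extension to all set partitions of type $D$.

Here we prove both results in type $D$ (Theorems~\ref{thm:number}
and~\ref{thm:max}). Our statistics detect exactly the usual non-crossing and
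non-nesting partitions (Proposition~\ref{prop:zero}). One might hope to
interchange them, as in type $A$, but Section~\ref{sec:no} shows that this is
impossible. For maximal crossings it is impossible in types $B$ and $C$ as
well. Like those of~\cite{RS}, our definitions depend on the type, and we make
no claim about exceptional groups.

The main new difficulty is a vertex at the centre of the polygon, where
several arcs meet without crossing. We allow any number of such arcs, and
arbitrary degrees at the other vertices (Theorem~\ref{thm:diagrams}). The key
is an identity for increasing subsequences in symmetric matrices, proved in
Section~\ref{sec:key} with the Yang--Baxter equation. In
Section~\ref{sec:tri} we apply the result to $k$-triangulations.

\section{Set partitions of type $D$ and their diagrams}

Write $[n]=\{1,\dots,n\}$ and let $n\ge2$. A \Dfn{set partition of type $D_n$}
is a partition $\B$ of $\{\pm1,\dots,\pm n\}$ whose blocks are permuted by
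negation. At most one block, the \Dfn{zero block}, may be its own negative,
and it must have at least four elements. Order the ground set as
$1,\dots,n,-n,\dots,-1$. The \Dfn{arcs} of $\B$ join consecutive elements of a
block. The sets $\op(\B)$ of \Dfn{openers} and $\cl(\B)$ of \Dfn{closers}
consist of the positive numbers at which an arc starts, respectively ends.
These are the conventions of~\cite{RS}.

We will merge $n$ and $-n$ into one point. Consider therefore the points
$$1\prec\dots\prec m\prec0\prec-m\prec\dots\prec-1.$$
An arc is a pair $(a,b)$ with $a\prec b$, and its negative is $(-b,-a)$. A
\Dfn{diagram} of size $m$ is a finite multiset of arcs, invariant under
negation, in which each \Dfn{diameter} $(i,-i)$ has even multiplicity. Its
\Dfn{degree sequence} consists of the numbers $o_i$ and $c_i$ of arcs starting
and ending at $i\in[m]$, and the number $f$ of arcs ending at $0$. The diagram
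is \Dfn{simple} if all $o_i$ and $c_i$ are at most one.

An arc is \Dfn{positive} or \Dfn{negative} if both its ends are. All other
arcs are \Dfn{central}. These are the \Dfn{chords} $(p,-v)$ and the
\Dfn{radii} $(p,0)$ and $(0,-p)$, where $p,v\in[m]$.

Two arcs \Dfn{nest} if they have the form $(a,b)$, $(a',b')$ with
$a\prec a'\prec b'\prec b$. To define crossings, place
$1,\dots,m,-1,\dots,-m$ in this order at equal distances on a circle, put $0$
at the centre, and draw arcs as straight segments. Two arcs \Dfn{cross} if
they meet and have no common end. For arcs with positive starting points
$p<p'$, this means the following.
\begin{itemize}
\item[(C1)] A positive arc $(p,j)$ crosses a positive arc $(p',j')$ if and
only if $p'<j<j'$. It crosses a central arc starting at $p'$ if and only if
$p'<j$.
\item[(C2)] A central arc starting at $p$ crosses no positive arc starting at
$p'$.
\item[(C3)] The chords $(p,-v)$ and $(p',-v')$ cross if and only if $v<v'$.
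This is also the condition for them to nest.
\item[(C4)] The arcs $(p,-v)$ and $(p',0)$ cross if and only if $v\le p$. The
arcs $(p,0)$ and $(p',-v')$ cross if and only if $p'\le v'$. Two radii never
cross.
\end{itemize}

Let $\B$ be of type $D_n$. If it has a zero block, let $b$ be the largest
positive element of that block, and omit the arc $(b,-b)$. Then rename both
$n$ and $-n$ as $0$. The result is a simple diagram $\Gamma(\B)$ of size $n-1$
with $f\le2$.

The \Dfn{data} of $\B$ are $\op(\B)$, $\cl(\B)$, the number $b$ or the fact
that there is no zero block, and, when $f=2$, whether the radius $(p,0)$ with
smaller $p$ came from $(p,n)$ or from $(p,-n)$.

\begin{lem}\label{lem:lift}
The map $\Gamma$ is a bijection from the set partitions with the same data as
$\B$ onto the diagrams with the same degree sequence as $\Gamma(\B)$.
\end{lem}
\begin{proof}
Put $C=\cl(\B)$, and let $O$ be $\op(\B)$ with $b$ removed, if $b$ exists.
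Then $o_i$ and $c_i$ indicate membership in $O$ and $C$, and $f$ counts how
many of these two sets contain $n$. So the data determine the degrees.

Given a diagram with these degrees, the data prescribe which radii are
attached to $n$ and which to $-n$. After this choice the arcs form disjoint
increasing paths. No path is its own negative, since its middle arc would be a
diameter. If $b$ exists, then $b\in C\setminus O$. Thus $b$ ends a path of at
least two positive elements, which we join to its negative by $(b,-b)$. This
gives the unique preimage.
\end{proof}

\section{Crossings and nestings in set partitions of type $D$}

For a simple diagram $\Gamma$, let $\cro(\Gamma)$ be the number of crossing
pairs of arcs, with one proviso: if $\alpha$ and $\beta$ are both central, the
pairs $\{\pm\alpha,\pm\beta\}$ together count at most once. Define
$\nes(\Gamma)$ in the same way from nesting pairs. This is the counting
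convention used for type $B$ in~\cite[Section~4]{RS}. For any diagram, let
$\mcr(\Gamma)$ and $\mne(\Gamma)$ be the largest numbers of mutually crossing
and of mutually nesting arcs.

Call $\B$ \Dfn{eccentric} if it has a zero block that does not contain $n$.
Such a partition is never non-crossing or non-nesting, so we let its zero
block contribute one crossing and one nesting of its own. Thus, for eccentric
$\B$ we put
$$\cro(\B)=\cro(\Gamma(\B))+1,\qquad \mcr(\B)=\max\{\mcr(\Gamma(\B)),2\},$$
and likewise for $\nes$ and $\mne$. For all other $\B$, the four statistics
are those of $\Gamma(\B)$.

\begin{thm}\label{thm:number}
One can construct a permutation $\Phi$ of the set partitions of type $D_n$
that fixes $\op$ and $\cl$ and satisfies $\cro(\Phi(\B))=\nes(\B)$.
\end{thm}

\begin{thm}\label{thm:max}
One can construct a permutation $\Psi$ of the set partitions of type $D_n$
that fixes $\op$ and $\cl$ and satisfies $\mcr(\Psi(\B))=\mne(\B)$.
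\end{thm}

The data of $\B$ determine whether it is eccentric. By Lemma~\ref{lem:lift} it
is therefore enough to construct such maps on the simple diagrams with a given
degree sequence. For Theorem~\ref{thm:max} this is done in
Sections~\ref{sec:max} and~\ref{sec:key}.

\begin{eg}
There are three set partitions of type $D_4$ with openers $\{1,2,3\}$ and
closers $\{4\}$. Up to sign, their blocks are
$$\{1,4\},\{2,-3\};\qquad\{2,4\},\{1,-3\};\qquad\{3,4\},\{1,-2\}.$$
The values of $(\cro,\nes)$ are $(1,0)$, $(0,1)$ and $(1,1)$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
We recall the involution of~\cite{KZ}. An \Dfn{arc system} on $[m]$ consists
of arcs $(i,j)$ and half arcs $(i,\infty)$, such that each point of $[m]$
starts at most one and ends at most one of them. Its crossings are the pairs
with $i<i'<j<j'\le\infty$, and its nestings those with
$i'<i<j<j'\le\infty$. Visit the closers $j$ in increasing order. The number
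$s$ of openers below $j$ that are not joined to an earlier closer depends only
on the sets of openers and closers. Joining $j$ to the $r$th of them accounts
for $r-1$ nestings and $s-r$ crossings. Replacing each $r$ by $s+1-r$ thus
defines an involution $\kappa$ that exchanges the two numbers.

A simple diagram amounts to two independent objects. The first is the arc
system formed by its positive arcs, with a half arc at each positive start of
a central arc. The second is an involution $\sigma$ of the half arcs, numbered
from left to right. Its $f$ fixed points are the radii and its $g$ two-cycles
are the pairs of opposite chords. Pairs of arcs that are not both central
contribute twice the crossing and nesting numbers of the arc system. So we
apply $\kappa$ to that system, and it remains to treat $\sigma$.

Draw the two-cycles of $\sigma$ as arcs on a line, and let $X$ and $N$ be
their numbers of crossings and nestings. Among the pairs of a fixed point $t$
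and a two-cycle $i<j$, let $U$ count those with $i<t<j$ and $V$ those with
$t<i$. By (C3), a pair of two-cycles contributes one crossing and one nesting
to the diagram, unless it is counted by $N$, when it contributes neither. A
fixed point $t$ and a two-cycle $i<j$ give a crossing exactly when $t<i$ or
$t>j$, by (C4), and a nesting exactly when $i<t$. Hence the central arcs
contribute
$$\binom g2+fg-(N+U)\ \text{ to }\cro,\qquad
\binom g2+fg-(N+V)\ \text{ to }\nes.$$

Apply $\kappa$ to $\sigma$, regarding fixed points as half arcs. This turns
$N+V$ into $X+U$. Then apply $\kappa$ to the two-cycles alone. This turns $X$
into $N$ and keeps $U$, which depends only on the positions of the openers,
closers and fixed points. The composite turns $N+V$ into $N+U$, as required.
\end{proof}

We now compare our definitions with the established ones. Put $e_{-i}=-e_i$.
The simple roots of $\B$ are the roots $e_a-e_{a'}$ for its arcs
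$(a,a')\ne(b,-b)$, together with $e_a+e_b$ if $(a,b)$ and $(b,-b)$ are arcs.
The partition is \Dfn{non-nesting} if these roots form an antichain in the
root poset~\cite{At}. Next, draw the blocks as convex hulls in our circle,
with $\pm n$ at the centre. The partition is \Dfn{non-crossing} if no hull
meets the relative interior of a different hull~\cite{AR}.

\begin{prop}\label{prop:zero}
A set partition $\B$ of type $D_n$ is non-nesting if and only if
$\nes(\B)=0$, and non-crossing if and only if $\cro(\B)=0$.
\end{prop}
\begin{proof}
If $\B$ is eccentric, then $e_a-e_b<e_a+e_b$ in the root poset, and the hull
of the zero block contains $n$ in its interior. So $\B$ has neither property.
Assume that $\B$ is not eccentric.

A vector $y$ is a non-negative combination of the simple roots of $D_n$ if and
only if $y_1+\dots+y_i\ge0$ for $i\le n-2$ and $y_1+\dots+y_{n-1}\ge|y_n|$.
Hence $e_i-e_n$ and $e_j+e_n$ are never comparable. Any other two positive
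roots are comparable exactly when, after merging $\pm n$ and choosing suitable
signs, one of their arcs lies weakly inside the other. In a simple diagram two
such arcs nest, unless they are radii. Two radii $(i,0)$ and $(j,0)$ of
$\Gamma(\B)$ come from an incomparable pair as above. This proves the first
claim.

Arcs from the same block do not cross. If arcs from different blocks cross,
then one hull meets the relative interior of the other. So every non-crossing
partition has $\cro=0$. By Theorem~\ref{thm:number} and the first claim, the
partitions with $\cro=0$ are as numerous as the non-nesting partitions. These
are as numerous as the non-crossing partitions~\cite[Section~5]{RS}, and the
converse follows.
\end{proof}

\begin{rmk}
The arc $(b,-b)$ cannot be treated like the others. For $n\ge7$, exactly two
partitions have openers $\{1,2,3,4\}$ and closers $\{2,5,6\}$. Both have zero
block $\{\pm1,\pm2\}$. Their other positive arcs are $(3,5),(4,6)$ and
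$(3,6),(4,5)$, respectively. Keeping $(2,-2)$, or using the arc $(1,-2)$ of
the root $e_1+e_2$ instead, would produce three mutually nesting arcs in the
second partition. Neither partition would have three mutually crossing arcs.
\end{rmk}

\section{Obstructions to interchanging crossings and nestings}\label{sec:no}

The joint distributions are not symmetric, so Theorems~\ref{thm:number}
and~\ref{thm:max} cannot be strengthened to the form they have in type $A$.

\begin{prop}
In type $D_n$ with $n\ge6$, no bijection that fixes openers and closers
interchanges $\mcr$ and $\mne$. The same holds for the statistics of~\cite{RS}
in types $B_n$ and $C_n$ with $n\ge5$.
\end{prop}
\begin{proof}
Take the openers $\{1,2,3,4\}$ and the closers $\{4,5\}$. The partition whose
non-singleton blocks are $\pm\{1,-2\}$ and $\pm\{3,4,5\}$ has
$(\mcr,\mne)=(1,2)$. In a partition with $\mne=1$, each closer is joined to
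the first available opener. This forces the arcs $(1,4)$, $(2,5)$ and
$(3,-4)$, which cross mutually. So the value $(2,1)$ does not occur.
\end{proof}

In particular, the word ``interchanging'' in~\cite[Theorems~3.3 and~4.4]{RS}
has to be read as mapping one statistic to the other.

For the numbers of crossings and nestings, even a different counting
convention does not help. By the proof of Theorem~\ref{thm:number}, two cycles
of $\sigma$ contribute in the following five ways. Here $t$ is a fixed point,
and $i<j$ and $i'<j'$ are two-cycles.
\begin{center}
\begin{tabular}{cll}
$\mathsf A$ & $i<j<i'<j'$ & crossing and nesting\\
$\mathsf X$ & $i<i'<j<j'$ & crossing and nesting\\
$\mathsf R$ & $t<i<j$ & crossing only\\
$\mathsf C$ & $i<t<j$ & nesting only\\
$\mathsf L$ & $i<j<t$ & crossing and nesting
\end{tabular}
\end{center}

\begin{prop}
Assign an arbitrary positive weight to each kind of crossing and each kind of
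nesting in this table. For $n\ge7$, no bijection on set partitions of type
$D_n$ that fixes openers and closers interchanges the weighted numbers of
crossings and nestings.
\end{prop}
\begin{proof}
Let each of the five letters stand for a monomial in $x$ and $y$, whose
exponents are its crossing and nesting weights. Let $F_h$ be the generating
function of the partitions with openers $[h]$, and with closers $\emptyset$
for even $h$ and $\{n\}$ for odd $h$. These correspond to the involutions of
$[h]$ with at most one fixed point. Listing them gives
\begin{align*}
F_3&=\mathsf{R+C+L},\qquad F_4=1+\mathsf{X+A},\\
F_5&=(1+\mathsf X)(\mathsf{R^2+RC+C^2+CL+L^2})
+\mathsf{A(R^2+RC+RL+CL+L^2)}.
\end{align*}
Suppose that $F_3,\dots,F_6$ are invariant under exchanging $x$ and $y$. By
$F_3$, the exchange swaps $\mathsf R$ and $\mathsf C$ and fixes $\mathsf L$.
By $F_4$, it either fixes both $\mathsf X$ and $\mathsf A$, or they are
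distinct and it swaps them.

In the first case, $F_5$ differs from its image by
$$\mathsf{(C-R)}\big((1+\mathsf X)\mathsf L-\mathsf{A(R+C)}\big).$$
This is non-zero, because the monomials $\mathsf L$ and $\mathsf{XL}$ are
invariant and $\mathsf{AR}$ is not. In the second case the monomials
$\mathsf A^r\mathsf X^s$ are all distinct. But in $F_6$ the coefficient of
$\mathsf{A^2X}$ is $2$, from $(12)(35)(46)$ and $(13)(24)(56)$, while that of
$\mathsf{AX^2}$ is $1$, from $(13)(25)(46)$.
\end{proof}

\section{$k$-crossing and $k$-nesting diagrams}\label{sec:max}

By Lemma~\ref{lem:lift}, Theorem~\ref{thm:max} is a special case of the
following statement.

\begin{thm}\label{thm:diagrams}
The statistics $\mcr$ and $\mne$ are equidistributed on the diagrams with any
given degree sequence. For simple diagrams this is realized by an explicit
bijection.
\end{thm}

We first translate both statistics into the language of words.
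\emph{Increasing} always means strictly increasing. The \Dfn{profile} of a
word $w$ on $[m]$ is the function $\ell_w$, where $\ell_w(a,b)$ is the length
of a longest increasing subsequence of $w$ with letters in $(a,b]$, for
$0\le a\le b\le m$. Since
$$\ell_{ww'}(a,b)=\max_{a\le c\le b}\big(\ell_w(a,c)+\ell_{w'}(c,b)\big),$$
concatenation makes the set of profiles a finite monoid.

Given a diagram, let $A$ be the $m\times m$ matrix whose entry in the cell
$(p,v)$, that is, in column $p$ and row $v$, is the multiplicity of the chord
$(p,-v)$. It is symmetric with even diagonal. Write each row as a weakly
decreasing word in which $p$ occurs as often as the entry in column $p$
indicates. Let $w(A)$ be the concatenation of the rows $1,\dots,m$. Define
$\lw(A)$ in the same way from the \Dfn{lower} cells $p\ge v$, and $\uw(A)$
from the \Dfn{upper} cells $p\le v$, halving the diagonal entries in both.
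Increasing subsequences of these words correspond to \Dfn{chains} of non-zero
cells, that is, to sequences that increase in both coordinates.

Let $K$ list the starting points of the arcs ending at $0$, and let $K_j$ list
those of the arcs ending at $j\in[m]$, both in weakly decreasing order. For
$j\in[m]$ put
$$N_j=\big(w(A)\,K\,K_m\cdots K_{j+1}\big)\big|_{\le j},\qquad
C_j=\big(K_{j+1}\cdots K_m\,\lw(A)\,K\,\uw(A)\big)\big|_{\le j},$$
where the bar means that letters larger than $j$ are erased.

\begin{lem}\label{lem:words}
We have $\mne=\max_j\ell_{N_j}(0,j)$ and $\mcr=\max_j\ell_{C_j}(0,j)$.
\end{lem}
\begin{proof}
Take mutually nesting arcs. After negating them if necessary, the innermost
arc starts at some $j\in[m]$. From the outside in, we then see a chain of
chords, at most one radius, and positive arcs with decreasing ends larger than
$j$. Their starting points form an increasing subsequence of $N_j$.
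Conversely, every such subsequence gives mutually nesting arcs.

An increasing subsequence of $C_j$ gives mutually crossing arcs by (C1), (C3)
and (C4). Here we use that a lower cell $(p,v)$ and an upper cell $(p',v')$
with $p<p'$ satisfy $v<v'$.

Conversely, take mutually crossing arcs. Positive arcs and radii $(p,0)$ cross
neither negative arcs nor radii $(0,-v)$. So after negating if necessary, all
starting points are positive. Sort the arcs by starting point, and let $j$ be
the last one. By (C1) and (C2), the positive arcs come first, and have
increasing ends larger than $j$. If there is a radius, then by (C4) the chords
before it are lower and those after it are upper. This is an increasing
subsequence of $C_j$.

If there is no radius, the chords form a chain. Should it contain an upper
cell, let $(p_0,v_0)$ be the first, and replace each later cell $(p,v)$ by
$(\min(p,v),\max(p,v))$. As $A$ is symmetric, we again get a chain of non-zero
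cells, and the new columns lie in $(p_0,j]$. This chain consists of lower
cells followed by upper cells, so it gives a subsequence of the required form.
\end{proof}

In $C_j$ the word $K$ sits between the two halves of $A$. The next
proposition, proved in Section~\ref{sec:key}, lets us move it out.

\begin{prop}\label{prop:key}
Let $(A,K)$ range over the pairs of a symmetric matrix of non-negative
integers with even diagonal and a weakly decreasing word of length $f$, such
that each letter occurs in $Kw(A)$ a prescribed number of times. Then the
profiles of $Kw(A)$ and of $\lw(A)K\uw(A)$ are equidistributed. If no letter
is repeated, this is realized by an explicit bijection.
\end{prop}

Let $P(w)$ be the Schensted insertion tableau of the \emph{reverse} of $w$. We
use the following classical facts; see \cite[Chapters~1--3 and
Appendix~A.4]{Fu} and, for the last, \cite{Bu}.
\begin{itemize}
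\item[(P1)] The number of rows of $P(w)$ is the length of a longest increasing
subsequence of $w$. Equality of tableaux is preserved by concatenation and by
restriction to an interval of letters. Erasing all copies of the largest
letter from $w$ erases them from $P(w)$.
\item[(P2)] Fix an alphabet, a shape $\lambda$ and a length $c$. Each of the
maps sending $(P(w),K)$ to $P(wK)$ and to $P(Kw)$ is a bijection from the
pairs of a tableau of shape $\lambda$ and a weakly decreasing word of length
$c$ onto the tableaux whose shape is $\lambda$ plus a horizontal strip of size
$c$. The same holds for increasing words and vertical strips.
\item[(P3)] The map $A\mapsto P(w(A))$ is a bijection from symmetric matrices
of non-negative integers to tableaux. The number of odd diagonal entries
equals the number of rows of odd length.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:diagrams}]
Define $C_j'$ like $C_j$, with $Kw(A)$ in place of $\lw(A)K\uw(A)$. Apply
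Proposition~\ref{prop:key} to the central arcs, keeping all other arcs. This
preserves the degrees and turns $\max_j\ell_{C_j'}(0,j)$ into $\mcr$, by
Lemma~\ref{lem:words}.

To compare $N_j$ with $C_j'$ we record shapes, as in~\cite{CDDSY,Kr,RS}. We
have
$$N_{j-1}=(N_j|_{\le j-1})\,K_j,\qquad C_{j-1}'=K_j\,(C_j'|_{\le j-1}),$$
and $j$ occurs $o_j$ times in each of $N_j$ and $C_j'$. Associate with a
diagram the shapes of the tableaux of
$$w(A),\quad N_m,\quad N_m|_{\le m-1},\quad N_{m-1},\quad\dots,\quad
N_1,\quad N_1|_{\le0}.$$
The first shape has even rows and the last is empty. In between, horizontal
strips of sizes $f,o_m,c_m,\dots,c_2,o_1$ are alternately added and removed.

Every such sequence comes from exactly one diagram. Indeed, read it backwards.
Fill the strip of size $o_j$ with the letter $j$, and use (P2) to split off
$K_2,\dots,K_m$ and $K$ in turn. Finally, (P3) recovers $A$.

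The same argument applies to the words $C_j'$, with the same set of sequences.
Composing the first encoding with the inverse of the second therefore permutes
the diagrams with the given degrees. By (P1) and Lemma~\ref{lem:words}, this
permutation turns $\mne$ into $\max_j\ell_{C_j'}(0,j)$.
\end{proof}

\section{Increasing subsequences in symmetric matrices}\label{sec:key}

We now prove Proposition~\ref{prop:key}. It resembles an identity of Jinho
Baik and Eric Rains~\cite{BR} that trades the diagonal of a symmetric matrix
for an extra row. There, however, a subsequence may use any number of the
traded entries. Our tools are the solution of the Yang--Baxter equation used
by Sergey Fomin and Anatol Kirillov~\cite{FK}, and Evgeny Sklyanin's idea of
running an extra line along a reflecting boundary~\cite{Sk}. See~\cite{He} for
related methods in half-space models.

\begin{proof}[Proof of the equidistribution in Proposition~\ref{prop:key}]
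We work in the monoid algebra of profiles over
$\mathbb Z[z,z^{-1}][[x_1,\dots,x_m]]$. A profile depends only on which
entries are non-zero. So in this proof $A$ is a symmetric $0$-$1$-matrix, $K$
is a set written in decreasing order, and a non-zero diagonal cell gives a
letter to both $\lw(A)$ and $\uw(A)$.

An object has \Dfn{parameter} $q$ if it is present with weight $q$ and absent
with weight $1-q$. Give the letter $p$ of $K$ the parameter $zx_p$, and the
pair of cells $(p,v),(v,p)$ with $p\ne v$ the parameter $x_px_v$. Define three
weighted sums:
\begin{itemize}
\item $E(z)$ is the sum of the profiles of $K$;
\item $X(z)$ is the sum of the profiles of $\lw(A)K\uw(A)$, where the cell
$(p,p)$ has parameter $x_p^2$;
\item $S(y)$ is the sum of the profiles of $w(A)$, where the cell $(p,p)$ has
parameter $q_p(y)=1-(1-x_p^2)/(1-yx_p)$.
\end{itemize}
Division by $\prod_p(1-zx_p)\prod_{p\le v}(1-x_px_v)$ restores arbitrary
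multiplicities. Since $q_p(0)=x_p^2$, our claim is $X(z)=E(z)S(0)$. We will
show that
\begin{equation}\label{eq:factor}
X(z)=E(z)\,S(1/z)\,E(1/z).
\end{equation}
This suffices. As a series in the $x_p$, the element $E(z)$ has constant term
$1$ and is invertible. Now $E(z)^{-1}X(z)$ involves no negative power of $z$,
while $S(1/z)E(1/z)$ involves no positive power. By~\eqref{eq:factor}, both
equal $S(0)E(0)=S(0)$.

\smallskip
\emph{Step 1: operators on paths.}
A path is a function $G\colon\{-m-1,\dots,m+1\}\to\mathbb Z$ with steps
$\pm1$. For $0\le d\le m$, the operator $T_d$ replaces the value at each of
the positions $d$ and $-d$ by one plus the minimum of the two neighbouring
values. In other words, it sorts the two adjacent steps so that up precedes
down. Operators are applied from left to right.

The $T_d$ are idempotent, and $T_d$ and $T_e$ commute for $|d-e|\ge2$.
Moreover,
$$T_dT_{d+1}T_d=T_{d+1}T_dT_{d+1}\quad(d\ge1),\qquad
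T_0T_1T_0T_1=T_1T_0T_1T_0,$$
since both sides completely sort the same groups of three, respectively four,
steps. In the algebra of the monoid generated by the $T_d$, put
$R_d(q)=q+(1-q)T_d$. Expanding both sides gives the Yang--Baxter equation
\begin{equation}\label{eq:YB}
R_{d+1}(s)R_d(st)R_{d+1}(t)=R_d(t)R_{d+1}(st)R_d(s)\qquad(d\ge1).
\end{equation}
For $0\le a\le m$, let $G_a(d)=|d-a-1|-1$. With a product $\Pi$ of the $T_d$
we associate the function
$$[\Pi](a,b)=\tfrac12\big(b-a+m+1-(G_a\Pi)(b-m-1)\big),
\qquad0\le a\le b\le m.$$
We extend $[\,\cdot\,]$ to formal linear combinations. Note that
$[\Pi T_0]=[\Pi]$.

\smallskip
\emph{Step 2: the right side of~\eqref{eq:factor}.}
Extend $A$ to a symmetric matrix with indices $0,\dots,m+1$. Put $K$ in row
$0$, a second set $K'$ in row $m+1$, and ones in the four corners. Fix $a$.
For $-1\le p,v\le m+1$, let $H(p,v)$ be the length of a longest chain with
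columns in $(a,p]$ and rows at most $v$. For $p>a$ and $v\ge0$,
\begin{equation}\label{eq:rec}
H(p,v)=\begin{cases}
H(p-1,v-1)+1&\text{if $(p,v)$ is present},\\
\max\{H(p-1,v),H(p,v-1)\}&\text{otherwise}.
\end{cases}
\end{equation}
Put $g(p,v)=|p-a|+v-2H(p,v)$. Then $g(p,v)$ equals $g(p-1,v-1)$ in the first
case, and $1+\min\{g(p-1,v),g(p,v-1)\}$ in the second. Both formulas also hold
for $0\le p\le a$, where $H=0$.

Process the cells in an order compatible with both coordinates, each together
with its mirror image, and store $g(p,v)$ at position $p-v$. The values with
$p=-1$ or $v=-1$ form the initial path $G_a$. A present cell does nothing, and
an absent cell acts by $T_{|p-v|}$. The final value at $b-m-1$ is $g(b,m+1)$.
So the resulting product $\Pi$ satisfies $[\Pi]=\ell_{Kw(A)K'}$.

With $Q_p=R_0(q_p(1/z))$, the right side of~\eqref{eq:factor} is therefore
$[\Omega_m]$, where
\begin{equation}\label{eq:first}
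\Omega_m=\prod_{p=1}^mR_p(zx_p)\cdot
\prod_{p=1}^m\Big[\Big(\prod_{v=1}^{p-1}R_{p-v}(x_px_v)\Big)Q_p\Big]\cdot
\prod_{v=1}^mR_{m+1-v}(x_v/z).
\end{equation}
All products are taken in increasing order of the running index.

\smallskip
\emph{Step 3: moving the outer rows to the diagonal.}
We claim that
\begin{equation}\label{eq:second}
\Omega_m=\prod_{p=1}^m\Big[\Big(\prod_{v=1}^{p-1}R_{p-v+1}(x_px_v)\Big)
R_1(zx_p)\,Q_p\,R_1(x_p/z)\Big].
\end{equation}
For $m=1$ the two expressions coincide. For $m>1$, commute $R_m(zx_m)$
in~\eqref{eq:first} past the brackets with $p<m$. Then do the following for
$v=1,\dots,m-1$, with $d=m-v$. Commute $R_{d+1}(x_v/z)$ to the left until it
follows $R_{d+1}(zx_m)R_d(x_mx_v)$, and apply~\eqref{eq:YB}. Commute the new
factor $R_d(x_v/z)$ to the left past the factors with arguments $x_mx_{v'}$,
$v'<v$, whose indices are at least $d+2$. In the end we have $\Omega_{m-1}$
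times the last bracket of~\eqref{eq:second}. The claim follows by induction.

Put $s=zx_p$ and $t=x_p/z$. Then $(1-t)Q_p=-t(1-s)+(1-st)T_0$, so
$$Q_pR_1(t)T_0=tT_0-t(1-s)T_1T_0+(1-st)T_0T_1T_0.$$
On multiplying by $R_1(s)$ from the left, the terms $T_1T_0$ cancel. Thus
$R_1(s)Q_pR_1(t)T_0$ equals
$$W_p=x_p^2\,T_0+(1-x_p^2)\big(zx_p\,T_0T_1T_0+(1-zx_p)\,T_0T_1T_0T_1\big).$$
We have $W_p=T_0W_p$, and $T_0$ commutes with $R_d$ for $d\ge2$. Working
through~\eqref{eq:second} from right to left, we obtain
\begin{equation}\label{eq:third}
\Omega_mT_0=\prod_{p=1}^m
\Big[\Big(\prod_{v=1}^{p-1}R_{p-v+1}(x_px_v)\Big)W_p\Big].
\end{equation}

\smallskip
\emph{Step 4: the left side of~\eqref{eq:factor}.}
Fix $A$, $K$ and $a$. For $0\le v\le p\le m$, let $L(p,v)$ be the length of a
longest increasing subsequence with letters in $(a,p]$ of the word $\lw(A)$,
cut off after row $v$. For $0\le p\le v\le m$, define $U(p,v)$ likewise from
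$\lw(A)K\uw(A)$, with only $\uw(A)$ cut off after row $v$. Process the cells
in the order of~\eqref{eq:third}, and store
\begin{align*}
|p-a|+v-1-2L(p,v)&\quad\text{at position }p-v+1,\\
|p-a|+v+1-2U(p,v)&\quad\text{at position }p-v-1.
\end{align*}
The initial values, given by $L(p,0)=U(0,v)=0$, agree with $G_a$. Position $0$
is not used for storage.

Both $L$ and $U$ satisfy~\eqref{eq:rec} off the diagonal and at present
diagonal cells. So present cells leave the stored values unchanged, and an
absent pair $(p,v),(v,p)$ with $p>v$ acts by $T_{p-v+1}$.

Suppose that $(p,p)$ is absent and $p>a$. Then $L(p,p)=L(p,p-1)$. A
subsequence counted by $U(p,p)$ that ends in the letter $p$ takes that letter
from $K$ or from $\lw(A)$, and all earlier letters from $\lw(A)$. Hence
$$U(p,p)=\begin{cases}
\max\{U(p-1,p),\,L(p-1,p-1)+1\}&\text{if }p\in K,\\
\max\{U(p-1,p),\,L(p,p-1)\}&\text{if }p\notin K.
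\end{cases}$$
In terms of the current path $G$, the new value at $1$ is $G(2)+1$. The new
value at $-1$ is
\begin{align*}
\min\{G(-2)+1,\,G(1)+2\}&\quad\text{if }p\in K,\\
\min\{G(-2)+1,\,G(2)+3\}&\quad\text{if }p\notin K.
\end{align*}
These formulas also hold for $p\le a$, since then $G(d)=a-d$ for
$d=\pm1,\pm2$.

The inequalities $G(-d)\ge G(d)$ for $d\ge0$ hold for $G_a$ and are preserved
by all our operators. So $T_0$ sets $G(0)=G(1)+1$. It follows that $T_0T_1$
performs the update for $p\in K$, and that applying it twice performs the
update for $p\notin K$. Thus the three terms of $W_p$ describe the three
cases, with the weights they have in $X(z)$.

The final value at $b-m-1$ is $b-a+m+1-2U(b,m)$, and $U(b,m)$ is the profile
of $\lw(A)K\uw(A)$ at $(a,b)$. Hence $X(z)=[\Omega_mT_0]=[\Omega_m]$, which
is~\eqref{eq:factor}.
\end{proof}

\begin{proof}[Construction of the bijection in Proposition~\ref{prop:key}]
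We may assume that every letter of $[m]$ occurs once. Consider the triples
$(K,\sigma,K')$, where $K$ and $K'$ are disjoint subsets of $[m]$ and $\sigma$
is an involution of the remaining letters, whose set $F$ of fixed points
satisfies $|K|-|F|-|K'|=f$. Identify $\sigma$ with its matrix. Give a triple
the sign $(-1)^{|F|}$ and the profile of $Kw(\sigma)K'$. We describe two
sign-reversing involutions that preserve profiles.

By (P2) and (P3), the equation $P(w(\sigma))=P(w(\sigma_0)J)$ identifies
$\sigma$ with a pair of a fixed-point-free involution $\sigma_0$ and an
increasing word $J$ of length $|F|$. The vertical strip consists of the last
boxes of the odd rows. The first involution moves the largest letter of $JK'$
from one of these two words to the other. This leaves the word $JK'$
unchanged, so it preserves the profile by (P1). Its fixed points are the
triples with $F=K'=\emptyset$. These are the pairs $(A,K)$, with the profile
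of $Kw(A)$.

Modulo $x_1^2,\dots,x_m^2$ and up to scalar factors, we may replace $Q_p$ by
$T_0-x_p/z$ and every other $R_d(q)$ by $T_d+q$. Our triples then index the
terms with monomial $z^fx_1\cdots x_m$ in each of~\eqref{eq:first}
and~\eqref{eq:second}. Equation~\eqref{eq:YB}, with $s=zx_p$ and $t=x_v/z$,
matches equal terms by the following rule: exchange the two situations
$$p\in K\text{ and }v\in K',\qquad (v\ p)\text{ is a cycle of }\sigma,$$
and do nothing if neither holds. Let $Y$ apply these exchanges in the order of
Step~3, that is, for $p=m,\dots,2$ and, for each $p$, for $v=1,\dots,p-1$.
Then $Y$ takes each term of~\eqref{eq:first} to an equal term
of~\eqref{eq:second}.

In a term of~\eqref{eq:second}, the last three factors of bracket $p$
contribute $T_0T_1$, $T_1$, $T_1T_0$ or $T_1T_0T_1$, according as $p$ lies in
$K$, in $F$, in $K'$ or in a two-cycle. Move the largest element of $F\cup K'$
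from one of these two sets to the other. This changes the sign and inserts or
deletes one $T_0$. Every later contribution commutes with $T_0$ or begins with
it, so $[\,\cdot\,]$ is unchanged. Conjugating this map by $Y$ gives the
second involution. By Steps~3 and~4, $Y$ identifies its fixed points with the
pairs $(A,K)$, now with the profile of $\lw(A)K\uw(A)$.

All fixed points have positive sign. The involution principle of Adriano
Garsia and Stephen Milne~\cite{GM} now gives the bijection. Start at a fixed
point of the first involution, apply the second and the first alternately
until a fixed point of the second is reached, and then apply $Y$.
\end{proof}

\section{$k$-triangulations with a centre and fans of symmetric Dyck
paths}\label{sec:tri}

Consider sets of segments spanned by the vertices and the centre of a regular
$2m$-gon that are invariant under the half turn. These are the \Dfn{symmetric
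sets} of arcs. The \Dfn{size} of such a set is its number of classes
$\{\alpha,-\alpha\}$.

\begin{thm}
Let $1\le k\le m$. Among the symmetric sets of a given size with a given
number of radii, as many avoid $k+1$ mutually crossing arcs as avoid $k+1$
mutually nesting arcs.

The largest size of a symmetric set without $k+1$ mutually crossing arcs is
$k(2m+1-k)$, and the number of sets that attain it is
$$\prod_{i=1}^{m-k}\ \prod_{j=1}^{m-k+1}\frac{i+j+k-1}{i+j-1}.$$
\end{thm}

When there are no radii, the first assertion is the equality that gives the
conjecture of Soll and Welker in~\cite[Section~7]{RS}.

\begin{proof}
A diagram is a multiset of classes, if we halve the multiplicities of the
diameters. It has $f$ classes of radii and
$\frac12(\sum o_i+\sum c_i-f)$ other classes. Mark these two numbers by $t$
and $s$. By Theorem~\ref{thm:diagrams}, the diagrams with $\mcr\le k$ and
those with $\mne\le k$ have the same generating function. Both conditions
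depend only on the underlying set. So these generating functions arise from
those for sets by the invertible substitution $s\mapsto s/(1-s)$,
$t\mapsto t/(1-t)$. This proves the first assertion.

For the second we may now count on the nesting side. Number the points
$1,\dots,2m+1$ in the order $\prec$, and represent the arc from $p$ to $q$ by
the cell $(p,2m+2-q)$. Negation exchanges the coordinates, and mutually
nesting arcs form chains. Sorting the two coordinates of each cell of a chain
gives a chain. We must therefore count the largest subsets of
$$\{(p,v):1\le p\le v,\ p+v\le2m+1\}$$
without a chain of length $k+1$. The diagonals $v-p=0,1,\dots,2m-1$ are chains
of lengths $m,m,m-1,m-1,\dots,1,1$. So the size is at most
$2\sum_{l=1}^m\min(k,l)=k(2m+1-k)$.

Put $r=m-k$. A set attaining the bound has $k$ cells on each diagonal up to
$2r+1$, and contains all cells beyond. Its $i$th cells on two adjacent
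diagonals up to $2r+1$ cannot form a chain. Otherwise the first $i$ cells of
one diagonal and the last $k-i+1$ of the other would form a chain too. So
these two cells share a side, and the $i$th cells form a lattice path.
Conversely, take $k$ disjoint such paths and extend the $i$th along column $i$
beyond diagonal $2r+1$. No extended path contains a chain of length two, so
their union is admissible and attains the bound.

Give $(p,v)$ the height $2m+1-p-v$. Starting on diagonal $2r+1$, the $i$th
path begins at height $2(k-i)$ and takes $2r+1$ steps $\pm1$. Lower it by
$2(k-i)$. We obtain $k$ non-negative paths starting at $0$, each weakly above
the next, that is, the first half of a fan of symmetric Dyck paths. The region
between the lowest and the highest possible path is the shifted shape
$(2r,2r-2,\dots,2)$. So these families are the plane partitions of this shape
with entries in $\{0,\dots,k\}$. By a theorem of Robert Proctor~\cite{Pr},
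they are as numerous as the plane partitions in an $r\times(r+1)\times k$ box.
MacMahon's formula for the latter is the stated product.
\end{proof}

\end{document}
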